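# Height and width of conditioned stable trees: a short proof by subadditivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kortchemski proved uniform stretched-exponential tail bounds for the width, height and maximal outdegree of size-conditioned critical Bienaymé–Galton–Watson trees in a stable domain of attraction. We derive all three from one elementary principle: for a monotone subadditive function of the steps of a random walk, tightness implies a tail bound for the walk conditioned to be an excursion. The proof also reaches the endpoint exponents when the norming sequence is comparable to a power.

## 1. Introduction

Let $\mu$ be a probability distribution on $\{0,1,2,\dots\}$ with mean $1$ and $\mu(1)<1$. Let $X_1,X_2,\dots$ be independent with $\mathbb P(X_i=j)=\mu(j+1)$, and put $S_n=X_1+\dots+X_n$. We assume that $\mu$ is in the domain of attraction of a stable law of index $\alpha\in(1,2]$. We fix a positive nondecreasing sequence $(B_n)$ such that
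$$S_n/B_n\xrightarrow{\ d\ }Y,\qquad \mathbb E\,e^{-\lambda Y}=e^{\lambda^\alpha}\quad(\lambda>0).$$

Let $T$ be a Bienaymé–Galton–Watson tree with offspring distribution $\mu$, and let $T_n$ be $T$ conditioned to have $n$ vertices. Statements about conditioned objects concern those $n$ for which $\mathbb P(|T|=n)>0$. We write $H$ for the height of a tree, $W$ for its width (the size of its largest generation) and $\Delta$ for its maximal outdegree. The letters $c,C$ denote positive constants that may change from line to line and never depend on $n,m,r,u$.

**Theorem.**

**(a)** *For every $\gamma\in(0,\frac{\alpha}{\alpha-1})$ and $\delta\in(0,\alpha)$ there are $c,C$ such that, for all $n$ and all $u\ge0$,*
$$\mathbb P\big(\Delta(T_n)\ge uB_n\big)\le \mathbb P\big(W(T_n)\ge uB_n\big)\le Ce^{-cu^\gamma},$$
$$\mathbb P\big(H(T_n)\ge un/B_n\big)\le Ce^{-cu^\delta}.$$

**(b)** *If $B_n/n^{1/\alpha}$ is bounded away from $0$ and $\infty$, the same holds with $\gamma=\frac{\alpha}{\alpha-1}$ and $\delta=\alpha$.*

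### Previous results

Part (a) is the main result of Kortchemski [13, Theorems 1–3], who also shows that exponents larger than $\alpha/(\alpha-1)$ for the width and $\alpha$ for the height are impossible. The finite-variance case of (b) is due to Addario-Berry, Devroye and Janson [3]. Haas and Miermont [11] had earlier proved polynomial tail bounds of every order for the height.

The proof in [13] treats the width by a Chernoff bound, asymptotics of Laplace transforms, and a path decomposition from [1]. The height takes considerably more work. That argument uses the bound on the coding walk, Kesten's size-biased tree, a splitting of its spine, Slack's survival asymptotics [16], and a second local limit theorem of index $1/\alpha$. Its most technical part is a truncated negative-moment estimate for the number of vertices branching off the spine.

Later work took other directions. Addario-Berry [2] bounds the height of unconditioned trees by a multiscale analysis. Addario-Berry and Donderwinkel [4] prove sub-Gaussian height bounds for general offspring distributions, on the scale $\sqrt n$ rather than $n/B_n$. Blanc-Renaudie [7] uses stick-breaking to prove a height bound for every fixed degree sequence, which matches the one in [13] in the stable regime. Applying it to $T_n$ also requires control of the random degree sequence.

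### What is new

The contribution is the proof, in which the width and height bounds are two cases of one statement, Proposition 3. None of the ingredients of [13] listed above is needed, and no scaling limit for trees is used. The only estimate on the branching process is a crude bound on its survival probability, proved in Lemma 4.

Part (b), which is not in [13], comes at no extra cost. It covers, for example, $\mu([k,\infty))\sim ck^{-\alpha}$ with $\alpha<2$. We do not assume aperiodicity. We do not treat the further results of [13] on forests, small generations and stable bridges.

The idea is as follows. Suppose a subadditive statistic of $m$ steps is typically at most of order $b_m$. For its value on $n$ steps to be much larger than $k\,b_{n/k}$, at least $k$ independent unlikely events must occur. Since
$$kB_{n/k}\approx k^{1-1/\alpha}B_n\qquad\text{and}\qquad k\,\frac{n/k}{B_{n/k}}\approx k^{1/\alpha}\frac n{B_n},$$
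this produces both exponents.

## 2. Classical facts

**Coding** ([14, §1], [15, Chapter 6]). A *word* is a finite sequence $x=x_1\cdots x_n$ of integers $\ge-1$. Its partial sums are $s_0=0$ and $s_i=x_1+\dots+x_i$. It is an *excursion* if $s_i\ge0$ for $i<n$ and $s_n=-1$.

List the vertices of a plane tree as $v_0,\dots,v_{n-1}$, in depth-first or in breadth-first order, and let $x_{i+1}+1$ be the number of children of $v_i$. Either order gives a bijection between plane trees and excursions. Consequently, either word of $T_n$ has the law of
$$\mathbf e_n:=X_1\cdots X_n\ \text{ conditioned to be an excursion.}$$

The cycle lemma says that exactly one of the $n$ cyclic rotations of a word of length $n$ and sum $-1$ is an excursion. So $\mathbf e_n$ can be realised as a rotation of $X_1\cdots X_n$ conditioned on $S_n=-1$.

**Potter's bounds** ([12, Chapter 2], [6, Theorem 1.5.6]). The sequence $(B_n)$ is regularly varying of index $1/\alpha$. Hence for each $\varepsilon>0$ there are $c,C$ with
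$$c\,(n/m)^{1/\alpha-\varepsilon}\le B_n/B_m\le C\,(n/m)^{1/\alpha+\varepsilon}\qquad(1\le m\le n).\tag{1}$$

**Gnedenko's local limit theorem** ([12, Theorem 4.2.1]). Let $d$ be the greatest common divisor of the support of $\mu$. Let $g$ be the density of $Y$, which is bounded and continuous with $g(0)>0$. Then $B_n\mathbb P(S_n=j)-d\,g(j/B_n)\to0$ uniformly over $j\equiv-n \pmod d$. Together with (1), this gives, whenever $\mathbb P(S_n=-1)>0$,
$$\max_j\mathbb P(S_\ell=j)\le C\,\mathbb P(S_n=-1)\qquad\text{for }\ell\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}.\tag{2}$$

**Etemadi's inequality** ([5, Theorem 22.5]). For $r\ge 0$,
$$\mathbb P\Big(\max_{i\le m}|S_i|\ge3r\Big)\le3\max_{i\le m}\mathbb P(|S_i|\ge r).\tag{3}$$

## 3. Tightness implies tail bounds

Call a function $F$ from words to nonnegative integers a *gauge* if $F(x)$ is at most the length of $x$ and, for every concatenation $xy$,
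$$\max\{F(x),F(y)\}\le F(xy)\le F(x)+F(y).$$
Write $F_m=F(X_1\cdots X_m)$.

The first lemma is a stopping-time argument of a classical kind, familiar from the Hoffmann-Jørgensen inequality and from the study of the range of a random walk (see [8]).

**Lemma 1.** *Let $F$ be a gauge, let $a,k,m\ge1$ be integers, and put $p=\mathbb P(F_m\ge a)$. Then*
$$\mathbb P(F_{km}\ge2ka)\le(4p)^k.$$

*Proof.* If $p=0$, then $F_{km}<ka$ almost surely by subadditivity. So assume $p>0$.

Cut $X_1X_2\cdots$ into consecutive blocks, ending each block as soon as its $F$-value is at least $a$. Adding a letter raises $F$ by at most $1$, so each completed block has value exactly $a$. The blocks are almost surely finite, because infinitely many disjoint stretches of length $m$ have value at least $a$. By the strong Markov property their lengths $\tau_1,\tau_2,\dots$ are i.i.d., and $\mathbb P(\tau_1\le m)=p$.

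If $F_{km}\ge2ka$, subadditivity shows that at least $2k$ blocks are completed by time $km$. Then at least $k$ of $\tau_1,\dots,\tau_{2k}$ are at most $m$. This has probability at most $\binom{2k}{k}p^k\le(4p)^k$. ∎

The second lemma removes the conditioning. Comparing half of a bridge with a free walk is standard; see [9], and [13] for the maximum of the walk. The point here is that it works for every gauge.

**Lemma 2.** *For every gauge $F$, all $n$ and all $r\ge0$,*
$$\mathbb P(F(\mathbf e_n)\ge3r)\le C\,\mathbb P(F_n\ge r).$$

*Proof.* Write $X_1\cdots X_n=xy$, where $x$ has length $\lfloor n/2\rfloor$. Every rotation of $xy$ is a contiguous subword of $xyx$ or of $yxy$, so its $F$-value is at most $3\max\{F(x),F(y)\}$. By the cycle lemma,
$$\mathbb P(F(\mathbf e_n)\ge3r)\le\mathbb P(F(x)\ge r\mid S_n=-1)+\mathbb P(F(y)\ge r\mid S_n=-1).$$
Since $x$ and $y$ are independent, (2) and monotonicity give
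$$\mathbb P(F(x)\ge r,\ S_n=-1)\le\mathbb P(F(x)\ge r)\max_j\mathbb P(S_{\lceil n/2\rceil}=j)\le C\,\mathbb P(F_n\ge r)\,\mathbb P(S_n=-1).$$
The same argument applies to $y$. ∎

**Proposition 3.** *Let $F$ be a gauge and $(b_m)$ a positive sequence such that $(F_m/b_m)_{m\ge1}$ is tight. Suppose that for some $\theta>1$ and $K>0$,*
$$\frac nm\,b_m\le K\Big(\frac nm\Big)^{1/\theta}b_n\qquad(1\le m\le n).\tag{4}$$
*Then $\mathbb P(F(\mathbf e_n)\ge ub_n)\le Ce^{-cu^\theta}$ for all $n$ and all $u\ge0$.*

*Proof.* Taking $m=1$ in (4) shows that $\inf_n b_n>0$. So we can choose $A$ such that $Ab_m\ge1$ and $\mathbb P(F_m\ge Ab_m)\le1/8$ for all $m$.

For $m\le n$, apply Lemma 1 with
$$a=\lceil Ab_m\rceil\le2Ab_m,\qquad k=\lceil n/m\rceil\le2n/m.$$
Since $F_n\le F_{km}$, Lemma 2 then gives
$$\mathbb P\Big(F(\mathbf e_n)\ge24A\,\frac nm\,b_m\Big)\le C\,2^{-n/m}\qquad(1\le m\le n).\tag{5}$$

Write $u=24AK\,t^{1/\theta}$. It suffices to show that $\mathbb P(F(\mathbf e_n)\ge ub_n)\le C2^{-t/2}$.

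- If $t<1$, this holds for any $C\ge2$.
- If $1\le t\le n$, take $m=\lceil n/t\rceil$, so that $t/2\le n/m\le t$. By (4), $ub_n\ge24A(n/m)b_m$, and (5) applies.
- If $t>n$, then (4) with $m=1$ gives $ub_n\ge24Anb_1>n\ge F(\mathbf e_n)$, so the probability is zero. ∎

## 4. Two gauges

Let $x$ be a word with partial sums $s_0,\dots,s_n$. Write $i\prec j$ if $i<j$ and $s_\ell\ge s_i$ for all $\ell\in[i,j]$. Define
$$D(x)=\max_{0\le i\le j\le n}(s_i-s_j),\qquad G(x)=\max_{0\le j\le n}\#\{i:i\prec j\}.$$

**Both are gauges.** Each is at most $n$; for $D$ this uses that letters are at least $-1$. The difference $s_i-s_j$ and the relation $i\prec j$ depend only on the letters $x_{i+1},\dots,x_j$, which gives monotonicity.

For subadditivity, cut the word after its $m$th letter. A drop across the cut splits as $s_i-s_j=(s_i-s_m)+(s_m-s_j)$, which settles $D$. For $G$, we need only consider $j>m$. The indices $i\prec j$ with $i<m$ satisfy $i\prec m$, so their number is at most the $G$-value of the first part. The number of those with $i\ge m$ is at most the $G$-value of the second part. (This splitting of the height process is familiar; compare [10, §1.4.3].)

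**$D$ bounds the width.** Let $x$ be the breadth-first word of a tree, and let $v_i$ be the first vertex of generation $h$. There are $i$ vertices in generations less than $h$. Their $s_i+i$ children, together with the root, make up the generations at most $h$. So generation $h$ has $s_i+1=s_i-s_n$ vertices. Since siblings lie in the same generation,
$$\Delta\le W\le D(x).\tag{6}$$

**$G$ is the height** (as in [14, §1]). Let $x$ be the depth-first word of a tree. The subtree rooted at $v_i$ consists of $v_i,\dots,v_{\ell-1}$, where $\ell$ is the first index after $i$ with $s_\ell<s_i$. So for $j<n$ we have $i\prec j$ exactly when $v_i$ is a strict ancestor of $v_j$. No $i$ satisfies $i\prec n$. Hence
$$H=G(x).\tag{7}$$

## 5. Tightness

Let $q_h=\mathbb P(H(T)\ge h)$. The next lemma is a weak, one-sided form of Slack's estimate [16], and has a short direct proof.

**Lemma 4.** *For every $\varepsilon\in(0,B_1)$ there is $A$ such that, for all $m\ge1$, we have $q_h\le\varepsilon/B_m$ whenever $h\ge Am/B_m$.*

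*Proof.* Constants here may depend on $\varepsilon$. Let $f$ be the generating function of $\mu$, and put $\psi(z)=f(1-z)-(1-z)$. Then $\psi(0)=0$ and $\psi'(z)=1-f'(1-z)>0$ on $(0,1]$. Conditioning on the number of children of the root gives $1-q_{h+1}=f(1-q_h)$, that is,
$$q_{h+1}=q_h-\psi(q_h).$$

Put $z_m=\varepsilon/B_m$. We have
$$\exp\Big(\frac{m\psi(z_m)}{1-z_m}\Big)\ge\Big(1+\frac{\psi(z_m)}{1-z_m}\Big)^m=\mathbb E\big[(1-z_m)^{S_m}\big].$$
Since $(1-z_m)^{S_m}\to e^{-\varepsilon Y}$ in distribution, Fatou's lemma shows that the lower limit of the right side is at least $e^{\varepsilon^\alpha}>1$. Hence $\psi(z_m)\ge c/m$ for all $m$. So, as long as $q_h>z_m$, each step lowers $q_h$ by at least $c/m$.

Let $h_m$ be the least $h$ with $q_h\le z_m$. It is finite and nondecreasing in $m$. Between $h_m$ and $h_{2m}$ the sequence $q$ falls by at least $c/(2m)$ per step, and by at most $z_m$ in total. Therefore $h_{2m}-h_m\le Cm/B_m$.

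Fix $\rho\in(0,1-1/\alpha)$. Summing over powers of two, and using (1) and $m/B_m\to\infty$, we get
$$h_m\le h_1+C\sum_{1\le 2^j<m}\frac{2^j}{B_{2^j}}\le h_1+C\,\frac m{B_m}\sum_{1\le 2^j<m}\Big(\frac{2^j}m\Big)^{\rho}\le C\,\frac m{B_m}.$$
As $q_h$ is nonincreasing, the lemma follows. ∎

**Lemma 5.** *The sequences $(D_m/B_m)$ and $(G_mB_m/m)$ are tight.*

*Proof.* We have $D_m\le2\max_{i\le m}|S_i|$. By (3) and the monotonicity of $(B_i)$,
$$\mathbb P(D_m\ge6AB_m)\le3\sup_{i\ge1}\mathbb P(|S_i|\ge AB_i).$$
This tends to $0$ as $A\to\infty$, because $S_i/B_i$ converges in distribution.

For $G$, let $\zeta_k$ be the first time that $S$ hits $-k$, with $\zeta_0=0$. These times cut $X_1X_2\cdots$ into the depth-first words of independent copies $T^{(1)},T^{(2)},\dots$ of $T$.

Let $j\le m$, and let $k$ be such that $\zeta_{k-1}\le j<\zeta_k$. Then $k-1\le D_m$. Moreover $i\prec j$ forces $i\ge\zeta_{k-1}$, since $S_i>S_{\zeta_{k-1}}$ for $i<\zeta_{k-1}$. So by (7),
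$$G_m\le\max_{k\le D_m+1}H(T^{(k)}).$$

Given $\eta>0$, choose $L$ with $\mathbb P(D_m+1>LB_m)\le\eta$ for all $m$. Take $A$ from Lemma 4 with some $\varepsilon<\min\{\eta/L,B_1\}$. A union bound over the first $\lfloor LB_m\rfloor$ trees gives, for all $m$,
$$\mathbb P(G_m\ge Am/B_m)\le\eta+LB_m\cdot\frac{\varepsilon}{B_m}\le2\eta.\qquad∎$$

## 6. Proof of the Theorem

A bound with one exponent implies the bound with any smaller positive exponent, after enlarging $C$. So we may assume $\gamma,\delta>1$. We apply Proposition 3 twice, with tightness supplied by Lemma 5.

*Width and maximal outdegree.* Take $F=D$, $b_n=B_n$ and $\theta=\gamma$. Condition (4) reads
$$B_n/B_m\ge K^{-1}(n/m)^{1-1/\gamma}.$$
By (1), it holds whenever $\gamma<\alpha/(\alpha-1)$. Proposition 3 and (6) give the bounds on $W(T_n)$ and $\Delta(T_n)$.

*Height.* Take $F=G$, $b_n=n/B_n$ and $\theta=\delta$. Condition (4) reads
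$$B_n/B_m\le K(n/m)^{1/\delta}.$$
By (1), it holds whenever $\delta<\alpha$. Proposition 3 and (7) give the bound on $H(T_n)$. This proves (a).

Under the hypothesis of (b), the inequalities (1) hold with $\varepsilon=0$. The same two applications then work with $\gamma=\alpha/(\alpha-1)$ and $\delta=\alpha$. ∎

**Remark.** For the two gauges, inequality (5) says that for all $1\le m\le n$,
$$\mathbb P\Big(W(T_n)\ge C\,\frac{nB_m}{m}\Big)\le C\,2^{-n/m},\qquad \mathbb P\Big(H(T_n)\ge C\,\frac n{B_m}\Big)\le C\,2^{-n/m}.$$
These bounds hold in the full generality of (a) and retain the slowly varying factor of $B_n$. The loss in the exponents in (a) comes only from replacing $B_n/B_m$ by a power of $n/m$.
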